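\documentclass[a4paper,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Wd}{W_{\mathrm{div}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\prG}[2]{\langle #1,#2\rangle_\Gamma}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short analysis of a two-dimensional model of metastatic growth
with angiogenesis}
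\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benzekry's model describes a population of metastases, structured by size
and vascular supply, through a transport equation on a square with a
nonlocal boundary condition and a boundary source. We give a short,
self-contained proof of his theorem on existence, uniqueness and regularity
in $L^1$. The solution is obtained by pushing the initial and incoming mass
forward along the flow. Its regularity and the generation of a semigroup
are then consequences of uniqueness. Neither a global straightening of the
characteristics, nor a generation theorem, nor an approximation by regular
solutions is needed. We also recover the exponential estimate for large
times, with the same constants, from positivity for a reduced birth rate.
\end{abstract}

\tableofcontents

\section{Introduction}

A tumor grows only as far as its blood supply allows, and it enlarges this
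supply by recruiting vessels. Hahnfeldt et al.\ \cite{HPFH} described the
feedback by two differential equations, one for the size and one for the
carrying capacity. Benzekry \cite{B1} inserted this growth law into the
model of metastatic spreading of Iwata et al.\ \cite{IKS}, which had been
analyzed in \cite{BBHV}. The result is a linear structured population
equation in two variables. Individuals are born on the boundary of a
square, and their velocity vanishes at one of its corners.

The main theorem of \cite{B1} states that this equation is well posed in
$L^1$ and propagates regularity. Its proof parametrizes the whole square by
entrance time and entrance point, using the global dynamics established in
\cite{OG}. It shows that the parametrization is locally bilipschitz and
conjugates the natural function space to a vector-valued Sobolev space. It
then checks the hypotheses of the Lumer--Phillips theorem, identifies mild
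and weak solutions, and handles the source by a fixed point among regular
functions followed by a density argument. A second proof, in \cite{B2},
covers time-dependent fields. It relies on straightening, renormalized
solutions and the convergence of a numerical scheme, and it assumes bounded
data and a uniformly transversal field, which excludes the present one.
Hartung \cite{H} reformulated such models as Volterra equations, with
applications to computation and identifiability. General treatments of
related equations are available through trace theory along characteristics
\cite{ABL} and through measure solutions \cite{G,FDG}.

We prove the theorem of \cite{B1} with less. There are three observations.
\begin{enumerate}
\item The flow need not be inverted. To turn a boundary flux into an $L^1$
density, it suffices that the map $(\tau,\sigma)\mapsto\Phi_\tau(\sigma)$
pull null sets back to null sets. This is a local fact.
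\item If the flux is regarded as given, the dual problem has explicit smooth
solutions, even when the birth rate is only measurable. Uniqueness is then
immediate, and the nonlocal condition is a contraction in $C([0,T];L^1)$.
\item Weak solutions can be constructed first. The primitive of the
solution with differentiated data is again a solution, which gives both the
regularity and the generator.
\end{enumerate}
The whole proof consists of Lemmas \ref{flow} and \ref{push}, Proposition
\ref{given} and the three steps under Theorem \ref{main}. It uses only
textbook facts on differential equations and integration, and the
contraction principle.

The individual devices are classical. Building a population from its birth
flux goes back to Lotka and Feller \cite{F}, and is the viewpoint of
\cite{H,FDG}. Uniqueness by transporting a test function is standard for
the continuity equation \cite[\S8.1]{AGS}. Gabriel \cite{G} uses duality
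for the age-structured equation with a continuous rate, where he solves the
nonlocal dual problem. Differentiating the data is a usual device of
semigroup theory \cite{EN}. For large times, the idea of subtracting a
multiple of the dual eigenvector from the birth rate comes from the entropy
computation of \cite[Ch.~3]{P} and \cite{B1}, and is akin to Doeblin's
argument. We make the subtraction in the equation itself, so that no
equation for the absolute value of a solution is required.

Section \ref{model} recalls the model. Section \ref{operators} introduces
two transport operators and the eigenelements. Section \ref{existence}
contains the main theorem and the large-time estimate. The appendix checks
that our reading of the boundary condition agrees with that of \cite{B1}.
Statement numbers in \cite{B1,B2} refer to the arXiv versions.

\section{Model}\label{model}

\subsection{The growth field and its flow}

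Let $a>0$ and $c>d>0$. A tumor of size $x$ and angiogenic capacity $\theta$
moves with velocity
\[
G(x,\theta)=\bigl(ax\ln(\theta/x),\;cx-d\theta x^{2/3}\bigr).
\]
Put $b=(c/d)^{3/2}$, $\Om=(1,b)^2$, $K=\overline\Om$ and $\Ga=\partial\Om$.
Let $\Ga^\circ$ be $\Ga$ without its four corners, $\nu$ the outer normal,
$d\sigma$ the arc length, and $\Sigma=(0,\infty)\times\Ga$. On the open
sides $x=1$, $x=b$, $\theta=1$ and $\theta=b$, the function $G\cdot\nu$
equals respectively
\[
-a\ln\theta,\qquad ab\ln(\theta/b),\qquad dx^{2/3}-cx,\qquad
cx^{2/3}(x^{1/3}-b^{1/3}).
\]
Hence
\begin{equation}\label{inward}
G\cdot\nu<0\quad\text{on }\Ga^\circ .
\end{equation}
After a cutoff away from $K$ we may assume $G\in C_c^\infty(\R^2;\R^2)$. Its
flow $(\Phi_t)_{t\in\R}$ is then a smooth group of diffeomorphisms of
$\R^2$. We write $\Phi(\tau,\sigma)=\Phi_\tau(\sigma)$ for $\sigma\in\Ga$.

\begin{lem}[The flow]\label{flow}
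(i) $\Phi_t(K)\subset K$ for $t\ge0$.

(ii) The map $\Phi:\R\times\Ga^\circ\to\R^2$ is a local diffeomorphism. In
particular, the preimage of a null set is null.
\end{lem}

\begin{proof}
(i) Let $X(t)$ be a trajectory and $p(t)$ its nearest point in $K$. The
vector $X-p$ is a nonnegative combination of the outer normals to the sides
through $p$, so $(X-p)\cdot G(p)\le0$ by \eqref{inward} and continuity.
Therefore
\[
\tfrac{d}{dt}\operatorname{dist}(X,K)^2=2(X-p)\cdot G(X)
\le2\operatorname{Lip}(G)\operatorname{dist}(X,K)^2,
\]
and Gronwall's lemma applies.

(ii) The two partial derivatives of $\Phi$ are the images under
$D\Phi_\tau(\sigma)$ of $G(\sigma)$ and of the unit tangent to $\Ga$. The
absolute value of the Jacobian is thus
\begin{equation}\label{jac}
J(\tau,\sigma)=-G\cdot\nu(\sigma)\,\det D\Phi_\tau(\sigma)>0 .
\end{equation}
For the last assertion, cover $\R\times\Ga^\circ$ by countably many open
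sets on which $\Phi$ is a diffeomorphism.
\end{proof}

\subsection{The renewal equation}

We write $\pr uv=\int_\Om uv\,dX$ and $\prG uv=\int_\Ga uv\,d\sigma$. The
norms of $L^1(\Om)$ and $L^1(\Ga)$ are $\|\cdot\|$ and $\|\cdot\|_\Ga$. The
density of metastases solves
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_t\rho+\dv(G\rho)=0&\text{in }(0,\infty)\times\Om,\\[2pt]
-G\cdot\nu\,\rho=N\pr{\rho(t)}\beta+f&\text{on }\Sigma,\\[2pt]
\rho(0)=\rho^0&\text{in }\Om .
\end{array}\right.
\end{equation}
Here $\beta$ is the birth rate, $N$ is the distribution of the newborn, and
$f$ is the emission by the primary tumor. Throughout, we assume
\begin{equation}\label{hyp}
0\le\beta\in L^\infty(\Om),\qquad 0\le N\in L^1(\Ga),\qquad
\textstyle\int_\Ga N=1 .
\end{equation}
In \cite{B1}, $N$ is moreover Lipschitz and vanishes near $(b,b)$. We fix a
bounded nonnegative Borel representative of $\beta$ on $K$, and abbreviate
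$\Lloc=\Lloc([0,\infty);L^1(\Ga))$.

A \emph{test function} on $[0,T]$ is a function $\phi\in C^1([0,T]\times K)$
that vanishes near the corners of $K$, uniformly in time. We set
$\dot\phi=\partial_t\phi+G\cdot\nabla\phi$, and denote by $\D$ the space of
test functions that do not depend on time.

\begin{defn}[Weak solution]\label{weak}
Let $\rho^0\in L^1(\Om)$ and $g,f\in\Lloc$. A function
$\rho\in C([0,\infty);L^1(\Om))$ is \emph{transported from} $(\rho^0,g)$
if, for all $T>0$ and all test functions $\phi$,
\begin{equation}\label{W}
\pr{\rho(T)}{\phi(T)}-\int_0^T\pr{\rho}{\dot\phi}\,dt
=\pr{\rho^0}{\phi(0)}+\int_0^T\prG{g}{\phi}\,dt .
\end{equation}
It is a \emph{weak solution} of \eqref{eq} with data $(\rho^0,f)$ if it is
transported from $(\rho^0,N\pr\rho\beta+f)$.
\end{defn}

\begin{rem}
Identity \eqref{W} is what integration by parts gives, as in
\cite[Definition 1]{B2}. The display in \cite[Definition 2.1]{B1} omits $f$
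and misprints the sign of the boundary term. The test functions of
\cite{B1} have to vanish only near $(b,b)$. This yields the same solutions,
because Proposition \ref{given} extends \eqref{W} to all of
$C^1([0,T]\times K)$.
\end{rem}

\subsection{The operator of the homogeneous problem}

Let $\Wd=\{V\in L^1(\Om):\dv(GV)\in L^1(\Om)\}$, with the norm
$\|V\|+\|\dv(GV)\|$. We say that $V\in\Wd$ has \emph{inflow}
$g\in L^1(\Ga)$ if Green's formula holds:
\begin{equation}\label{green}
-\pr{\dv(GV)}\psi=\pr V{G\cdot\nabla\psi}+\prG g\psi
\qquad\text{for all }\psi\in\D .
\end{equation}
This is the usual meaning of $-G\cdot\nu\,V=g$. The appendix shows that it
is also the meaning given to it in \cite{B1}. Define $AV=-\dv(GV)$ on the
space $D(A)$ of those $V\in\Wd$ whose inflow is $N\pr V\beta$. Thus, for
$V,w\in L^1(\Om)$, we have $V\in D(A)$ and $AV=w$ if and only if
\begin{equation}\label{A}
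\pr w\psi=\pr V{G\cdot\nabla\psi}+\pr V\beta\prG N\psi
\qquad\text{for all }\psi\in\D .
\end{equation}

\section{Properties of the operators}\label{operators}

\subsection{Pushing mass forward}

\begin{lem}[Transport operators]\label{push}
There are positive linear contractions $U_t:L^1(\Om)\to L^1(\Om)$, $t\ge0$,
and $\I:L^1(\Sigma)\to L^1(\Om)$ such that, for every bounded Borel
function $\psi$ on $K$,
\[
\pr{U_tv}\psi=\pr v{\psi\circ\Phi_t},\qquad
\pr{\I u}\psi=\int_\Sigma u\;\psi\circ\Phi\;d\tau\,d\sigma .
\]
For every $v$, the map $t\mapsto U_tv$ is continuous.
\end{lem}

\begin{proof}
Extend $v$ by zero and put $U_tv=(v\circ\Phi_{-t})\det D\Phi_{-t}$. This
function vanishes outside $K$ by Lemma \ref{flow}(i). The image of the
measure $u\,d\tau\,d\sigma$ under $\Phi$ is carried by $K$, and it is
absolutely continuous by Lemma \ref{flow}(ii). Let $\I u$ be its density.
The two formulas follow, and they imply positivity and the norm bounds.
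Continuity in $t$ is clear for $v\in C_c(\Om)$, and these functions are
dense in $L^1(\Om)$.
\end{proof}

\subsection{Eigenelements}

This subsection is needed only for the behavior at large times. For
$\lambda>0$ put
\[
V_\lambda=\I(e^{-\lambda\tau}N),\qquad
F(\lambda)=\pr{V_\lambda}\beta
=\int_\Sigma e^{-\lambda\tau}N\,\beta\circ\Phi\;d\tau\,d\sigma .
\]

\begin{prop}[Eigenelements]\label{eigen}
Assume that
\begin{equation}\label{super}
\int_\Sigma N\,\beta\circ\Phi\;d\tau\,d\sigma>1 .
\end{equation}
Then $F(\lambda_0)=1$ for exactly one $\lambda_0>0$. The functions
\[
\Psi(X)=\int_0^\infty e^{-\lambda_0s}\beta(\Phi_sX)\,ds\quad(X\in K),
\qquad V=\frac{V_{\lambda_0}}{\pr{V_{\lambda_0}}\Psi}
\]
are nonnegative, $\inf\beta\le\lambda_0\Psi\le\sup\beta$, and
\[
V\in D(A),\qquad AV=\lambda_0V,\qquad\pr V\Psi=\prG N\Psi=1 .
\]
For every $X\in K$, the function $t\mapsto\Psi(\Phi_tX)$ is Lipschitz on
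$[0,\infty)$, and
\begin{equation}\label{dPsi}
\tfrac d{dt}\Psi(\Phi_tX)=(\lambda_0\Psi-\beta)(\Phi_tX)
\quad\text{for a.e. }t .
\end{equation}
\end{prop}

\begin{proof}
The function $F$ is continuous and strictly decreasing, with $F(0^+)>1$ and
$F(\lambda)\le\|\beta\|_\infty/\lambda$. This gives $\lambda_0$, and
$\prG N\Psi=F(\lambda_0)=1$. The bounds on $\Psi$ are immediate. The formula
\[
\Psi(\Phi_tX)=e^{\lambda_0t}\int_t^\infty e^{-\lambda_0s}\beta(\Phi_sX)\,ds
\]
gives \eqref{dPsi}. It also shows that
$\pr{V_{\lambda_0}}\Psi=\int_\Sigma\tau e^{-\lambda_0\tau}N\,\beta\circ\Phi$,
which is finite and positive. Finally, for $\psi\in\D$,
\[
\pr{V_{\lambda_0}}{\lambda_0\psi-G\cdot\nabla\psi}
=-\int_\Sigma N\,\partial_\tau\bigl(e^{-\lambda_0\tau}\psi\circ\Phi\bigr)
=\prG N\psi .
\]
Since $\pr{V_{\lambda_0}}\beta=1$, this is \eqref{A} for $V_{\lambda_0}$
with $w=\lambda_0V_{\lambda_0}$.
\end{proof}

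\section{Existence and asymptotic behavior}\label{existence}

\subsection{Well-posedness}

\subsubsection{The problem with a given inflow}

\begin{prop}[Given inflow]\label{given}
Let $\rho^0\in L^1(\Om)$ and $g\in\Lloc$. Exactly one function is
transported from $(\rho^0,g)$, namely
\begin{equation}\label{formula}
\rho(t)=U_t\rho^0+\I g_t,\qquad
g_t(\tau,\sigma)=g(t-\tau,\sigma)\,\mathbf 1_{\tau<t}.
\end{equation}
It satisfies \eqref{W} for every pair $(\phi,\dot\phi)$ of bounded Borel
functions on $[0,T]\times K$ such that
\begin{equation}\label{traj}
\phi(T,\Phi_{T-s}X)-\int_s^T\dot\phi(t,\Phi_{t-s}X)\,dt=\phi(s,X)
\qquad(0\le s\le T,\ X\in K).
\end{equation}
\end{prop}

\begin{proof}
\step{Existence} Define $\rho$ by \eqref{formula}. It is continuous in
$L^1(\Om)$, by Lemma \ref{push} and the continuity of translations in
$L^1$. For bounded Borel $\psi$,
\begin{equation}\label{dual}
\pr{\rho(t)}\psi=\pr{\rho^0}{\psi\circ\Phi_t}
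+\int_0^t\prG{g(s)}{\psi\circ\Phi_{t-s}}\,ds .
\end{equation}
Integrate \eqref{traj} against $\rho^0(X)\,dX$ at $s=0$, integrate it
against $g(s,\sigma)\,ds\,d\sigma$ on $(0,T)\times\Ga$, and add. By Fubini's
theorem and \eqref{dual}, the result is \eqref{W}. Every
$\phi\in C^1([0,T]\times K)$ satisfies \eqref{traj} with
$\dot\phi=\partial_t\phi+G\cdot\nabla\phi$, by the chain rule.

\step{Uniqueness} Suppose that $\rho$ is transported from $(0,0)$, and fix
$T>0$. The trajectories of the four corners during $[0,T]$ form a compact
null set $Z$. For $\psi\in C_c^\infty(\Om\setminus Z)$, the function
$\phi(t,X)=\psi(\Phi_{T-t}X)$ is a test function with $\dot\phi=0$. So
\eqref{W} gives $\pr{\rho(T)}\psi=0$, and $\rho(T)=0$ almost everywhere.
\end{proof}

\subsubsection{The full problem}

\begin{thm}[Existence, uniqueness and regularity]\label{main}
Assume \eqref{hyp}, and let $\rho^0\in L^1(\Om)$ and $f\in\Lloc$.
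\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a unique weak solution $\rho$. It depends
linearly on $(\rho^0,f)$, and it is nonnegative if $\rho^0$ and $f$ are.
\item[(ii)] If $\rho^0\in D(A)$, $f\in C^1([0,\infty);L^1(\Ga))$ and
$f(0)=0$, then
\[
\rho\in C^1([0,\infty);L^1(\Om))\cap C([0,\infty);\Wd).
\]
More generally, this holds if $f(t)=f(0)+\int_0^tf'$ with $f'\in\Lloc$, and
$\rho^0\in\Wd$ has inflow $N\pr{\rho^0}\beta+f(0)$.
\item[(iii)] The operator $A$ generates a strongly continuous semigroup on
$L^1(\Om)$, with $\|e^{tA}\|\le e^{t\|\beta\|_\infty}$. If $\T f$ denotes
the weak solution with data $(0,f)$, then
\[
\rho=e^{tA}\rho^0+\T f .
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 4.1]{B1}.

\begin{proof}
\step{Proof of (i)} By Proposition \ref{given}, the weak solutions are the
fixed points of the map
\[
(M\rho)(t)=U_t\rho^0+\I\bigl(N\pr\rho\beta+f\bigr)_t ,
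\]
which acts on $C([0,T];L^1(\Om))$ for every $T$. By Lemma \ref{push},
\[
\|M\rho_1(t)-M\rho_2(t)\|\le\|\beta\|_\infty\int_0^t\|\rho_1(s)-\rho_2(s)\|\,ds .
\]
So $M$ is a strict contraction for the norm
$\sup_{t\le T}e^{-\omega t}\|\rho(t)\|$ as soon as
$\omega>\|\beta\|_\infty$. Its unique fixed points for the various $T$ are
restrictions of one another, and together they form the solution. Linearity
follows from uniqueness. If the data are nonnegative, so are the iterates
$M^n0$ and their limit.

\step{Proof of (ii)} Let $w$ be the weak solution with data
$(-\dv(G\rho^0),f')$, and put $R(t)=\rho^0+\int_0^tw(s)\,ds$. Fix
$\psi\in\D$. Add \eqref{W}, written for $w$ and $\phi=\psi$, to
\eqref{green}, written for $\rho^0$. This gives, for all $t\ge0$,
\begin{equation}\label{strong}
\pr{w(t)}\psi=\pr{R(t)}{G\cdot\nabla\psi}+\prG{g(t)}\psi,
\qquad g=N\pr R\beta+f .
\end{equation}
In particular $\dv(GR)=-w=-\partial_tR$. Since $w$ is continuous in
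$L^1(\Om)$, the function $R$ has the stated regularity. For a test function
$\phi$, \eqref{strong} with $\psi=\phi(t)$ yields
\[
\tfrac d{dt}\pr R\phi=\pr R{\partial_t\phi}+\pr w\phi
=\pr R{\dot\phi}+\prG g\phi .
\]
Hence $R$ is a weak solution with data $(\rho^0,f)$, and $R=\rho$ by (i).

\step{Proof of (iii)} Let $S_tv$ be the weak solution with data $(v,0)$.
Formula \eqref{dual} and the group law of the flow show that, if $\rho$ is
transported from $(\rho^0,g)$, then $\rho(s+\cdot)$ is transported from
$(\rho(s),g(s+\cdot))$. Uniqueness therefore gives $S_{t+s}=S_tS_s$. By
\eqref{formula},
\[
\|S_tv\|\le\|v\|+\|\beta\|_\infty\int_0^t\|S_sv\|\,ds ,
\]
so $\|S_t\|\le e^{t\|\beta\|_\infty}$. Thus $(S_t)$ is a strongly continuous
semigroup. Let $A'$ be its generator. If $v\in D(A)$, the proof of (ii)
shows that $S_tv$ has derivative $Av$ at $t=0$, so $A'$ extends $A$.
Conversely, let $v\in D(A')$. Write \eqref{W} for $S_tv$ and
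$\phi=\psi\in\D$, and differentiate at $T=0$. We obtain \eqref{A} for $v$
with $w=A'v$, so $v\in D(A)$. Hence $A'=A$, and the decomposition of $\rho$
follows by linearity.
\end{proof}

\subsection{Weighted estimates and asymptotic behavior}

From now on we assume \eqref{super} and write $\|v\|_\Psi=\pr{|v|}\Psi$.
Positivity and linearity in Theorem \ref{main}(i) give the comparison
principle: ordered data have ordered solutions. The next statement is
\cite[Proposition 4.2(i),(ii)]{B1} when $\mu=0$. Its extension to $\mu>0$
is all that the large-time estimate requires.

\begin{prop}[Weighted estimates]\label{weighted}
Let $\mu\ge0$ be such that $\beta_\mu=\beta-\mu\Psi\ge0$ a.e., and put
$\kappa=\lambda_0-\mu$. Let $u$ be the weak solution of \eqref{eq} with
birth rate $\beta_\mu$ in place of $\beta$ and with data $(u^0,h)$. Then,
for all $T\ge0$,
\begin{align}
e^{-\kappa T}\pr{u(T)}\Psi
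&=\pr{u^0}\Psi+\int_0^Te^{-\kappa t}\prG{h(t)}\Psi\,dt,\label{mean}\\
e^{-\kappa T}\|u(T)\|_\Psi
&\le\|u^0\|_\Psi+\int_0^Te^{-\kappa t}\prG{|h(t)|}\Psi\,dt.\label{bound}
\end{align}
\end{prop}

\begin{proof}
By \eqref{dPsi}, the pair $\phi=e^{-\kappa t}\Psi$,
$\dot\phi=-e^{-\kappa t}\beta_\mu$ satisfies \eqref{traj}. Insert it in
\eqref{W}. Since $\prG N\Psi=1$, the term
$\int_0^Te^{-\kappa t}\pr u{\beta_\mu}\,dt$ appears on both sides, and
\eqref{mean} remains. By the comparison principle for the birth rate
$\beta_\mu$, the solution with data $(|u^0|,|h|)$ dominates $|u|$. Applying
\eqref{mean} to that solution gives \eqref{bound}.
\end{proof}

\begin{thm}[Asymptotic behavior]\label{asymp}
Assume \eqref{hyp} and \eqref{super}, and let $\mu>0$ satisfy
$\beta\ge\mu\Psi$ a.e. Let $\rho$ be the weak solution with data
$(\rho^0,f)$, and set
\[
m(t)=e^{-\lambda_0t}\pr{\rho(t)}\Psi
=\pr{\rho^0}\Psi+\int_0^te^{-\lambda_0s}\prG{f(s)}\Psi\,ds .
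\]
Then, for all $T\ge0$,
\begin{multline*}
\|e^{-\lambda_0T}\rho(T)-m(T)V\|_\Psi\\
\le e^{-\mu T}\Bigl\{\|\rho^0-m(0)V\|_\Psi
+2\int_0^Te^{-(\lambda_0-\mu)s}\prG{|f(s)|}\Psi\,ds\Bigr\}.
\end{multline*}
\end{thm}

This is \cite[Proposition 4.3]{B1}, where the factor $e^{-\lambda_0t}$ is
missing from the first expression for $m(t)$.

\begin{proof}
The two expressions for $m$ agree by \eqref{mean} with $\mu=0$. With
$q(s)=e^{-\lambda_0s}\prG{|f(s)|}\Psi$, we have
$|m(t)-m(T)|\le\int_t^Tq$ for $t\le T$. Fix $T$ and put
\[
u(t)=\rho(t)-m(T)e^{\lambda_0t}V .
\]
Since $e^{\lambda_0t}V=e^{tA}V$, the function $u$ is a weak solution of
\eqref{eq} with source $f$. Moreover
$\pr{u(t)}\Psi=e^{\lambda_0t}(m(t)-m(T))$, so its inflow can be written
\[
N\pr u\beta+f=N\pr u{\beta_\mu}+h,\qquad
h(t)=f(t)+\mu e^{\lambda_0t}\bigl(m(t)-m(T)\bigr)N .
\]
Thus $u$ is also a weak solution for the birth rate $\beta_\mu$ and the
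source $h$. As $\|V\|_\Psi=\prG N\Psi=1$, estimate \eqref{bound} gives
\begin{multline*}
e^{-\kappa T}\|u(T)\|_\Psi\le\|\rho^0-m(0)V\|_\Psi+\int_0^Tq(s)\,ds\\
+\int_0^Te^{\mu s}q(s)\,ds+\int_0^T\mu e^{\mu t}\int_t^Tq(s)\,ds\,dt .
\end{multline*}
The last term equals $\int_0^T(e^{\mu s}-1)q(s)\,ds$. The three integrals
therefore add up to $2\int_0^Te^{\mu s}q(s)\,ds$, which proves the claim.
\end{proof}

It remains to identify $(\lambda_0,V,\Psi)$ with the unique normalized
solution of the eigenproblem in \cite[Proposition 3.3]{B1}.

\begin{cor}[The eigenproblem]
Under \eqref{hyp} and \eqref{super}, we have $A^*\Psi=\lambda_0\Psi$. The
only positive eigenvalue of $A$ is $\lambda_0$, and the corresponding
eigenspaces of $A$ and $A^*$ are spanned by $V$ and $\Psi$.
\end{cor}

\begin{proof}
By \eqref{mean} with $\mu=0$, $\pr{e^{tA}v}\Psi=e^{\lambda_0t}\pr v\Psi$.
Differentiating at $t=0$ for $v\in D(A)$ gives the first assertion.

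Let $AW=\lambda W$ with $\lambda>0$ and $W\ne0$. Formula \eqref{formula},
applied to the solution $e^{\lambda t}W$, reads
\[
W=e^{-\lambda t}U_tW+\pr W\beta\,\I(e^{-\lambda\tau}N\mathbf 1_{\tau<t}).
\]
Letting $t\to\infty$, we get $W=\pr W\beta V_\lambda$. So
$\pr W\beta\neq0$, and pairing with $\beta$ yields $F(\lambda)=1$. Hence
$\lambda=\lambda_0$ and $W$ is a multiple of $V$.

Let $A^*\Theta=\lambda_0\Theta$, and let $v\in L^1(\Om)$ satisfy
$\pr v\Psi=0$. The function $z=\int_0^\infty e^{-\lambda_0t}U_tv\,dt$
satisfies $\pr z\beta=\pr v\Psi=0$ and, for $\psi\in\D$,
\[
\pr z{\lambda_0\psi-G\cdot\nabla\psi}
=-\int_0^\infty\tfrac d{dt}\pr v{e^{-\lambda_0t}\psi\circ\Phi_t}\,dt=\pr v\psi .
\]
By \eqref{A}, $z\in D(A)$ and $v=\lambda_0z-Az$, so $\pr v\Theta=0$.
Therefore $\Theta$ is a multiple of $\Psi$.
\end{proof}

\section{Conclusion and perspectives}

The well-posedness of the model rests on the single formula
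\eqref{formula}, and its large-time behavior on the choice of one test
function in \eqref{W}. The growth law was used only through its smoothness
and the sign condition \eqref{inward}. The proofs therefore hold unchanged
for any smooth field that points strictly into the square along its open
sides. Such a field may have several equilibria or a limit cycle, and the
trajectories issued from the boundary need not fill the square. We have not
treated the time-dependent fields that describe therapy, for which we refer
to \cite{B2}.

\appendix

\section{The boundary condition in $\Wd$}

In \cite{B1}, the trace $\gamma V(\sigma)$ of $V\in\Wd$ is the value at
$\tau=0$ of the continuous representative of
$\tau\mapsto V(\Phi_\tau\sigma)$. The following local computation shows
that this trace exists and defines the same domain $D(A)$ as \eqref{green}.
It serves only to match the two definitions.

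\begin{prop}[Trace and inflow]
Let $V\in\Wd$ and $g\in L^1(\Ga)$. Then $\gamma V$ is defined a.e.\ on
$\Ga$, and $V$ has inflow $g$ if and only if $-G\cdot\nu\,\gamma V=g$ a.e.
\end{prop}

\begin{proof}
Fix a point of $\Ga^\circ$. By Lemma \ref{flow}(ii) and \eqref{inward},
there are an open segment $L\subset\Ga^\circ$ around it and $\varepsilon>0$
such that $\Phi$ maps $(-\varepsilon,\varepsilon)\times L$
diffeomorphically onto an open set $O$, with $O\cap\Ga=L$ and
$O\cap\Om=\Phi((0,\varepsilon)\times L)$. Put $\tilde V=J\,V\circ\Phi$ and
$\tilde w=J\,\dv(GV)\circ\Phi$, which are integrable on
$(0,\varepsilon)\times L$. For $\psi\in C_c^1(O)$ and
$\tilde\psi=\psi\circ\Phi$,
\[
\pr V{G\cdot\nabla\psi}+\pr{\dv(GV)}\psi
=\int_L\int_0^\varepsilon
\bigl(\tilde V\,\partial_\tau\tilde\psi+\tilde w\,\tilde\psi\bigr)\,d\tau\,d\sigma .
\]
The left side vanishes when $\psi$ is supported in $\Om$, so
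$\partial_\tau\tilde V=\tilde w$ in the sense of distributions. Hence
$\tilde V\in W^{1,1}((0,\varepsilon);L^1(L))$, and the right side equals
$-\int_L\tilde V(0,\sigma)\psi(\sigma)\,d\sigma$. Since $J$ is smooth and
positive, $\gamma V$ exists a.e.\ on $L$, and \eqref{jac} gives
$\tilde V(0,\cdot)=-G\cdot\nu\,\gamma V$. By a partition of unity,
\eqref{green} holds for all $\psi\in\D$ with $-G\cdot\nu\,\gamma V$ in place
of $g$. As \eqref{green} determines $g$ a.e., the equivalence follows.
\end{proof}

\end{document}
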